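\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=red,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{problem}[theorem]{Problem}

\begin{document}

\title{Iterated logarithms for hypergraph Erd\H{o}s--Rogers functions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let \(f^{(k)}_{s,s+1}(n)\) be the size of the largest \(K_s^{(k)}\)-free set
guaranteed in a \(K_{s+1}^{(k)}\)-free \(k\)-graph on \(n\) vertices. It is at
least a power of the \((k-2)\)-fold logarithm of \(n\), and Dudek and Mubayi
raised the problem of lowering their upper bound, a power of \(\log n\), towards
this scale. Iterated-logarithmic upper bounds were known only for \(s\le k+1\).
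We prove that
\[
  f^{(k)}_{s,s+1}(n)\le\log_{(\ell)}n
  \qquad\text{whenever}\qquad
  \ell\le k-C\bigl(\log\log(s-k+4)\bigr)^2,
\]
where \(C\) is absolute and \(n\) is large. This determines the number of
logarithms up to an additive constant for every fixed \(s-k\), and
asymptotically for all \(s\le 2^{2^{o(\sqrt k)}}\). We also show that the exact
conjecture of Mubayi and Suk cannot be reached by stepping up: for \(s\ge5\),
every \(K_{s+1}^{(4)}\)-free stepping-up \(4\)-graph has a \(K_s^{(4)}\)-free
set of size \(\exp((\log\log n)^{\Omega(1)})\).
\end{abstract}

\section{Introduction}\label{sec:intro}

The first thing one wants to know about a hypergraph Ramsey function is how many
exponentials, or logarithms, it involves. We study this question for the
Erd\H{o}s--Rogers function, which measures how far one must shrink a hypergraph
in order to lower its clique number.

For a \(k\)-uniform hypergraph, or \(k\)-graph, \(H\), let \(\alpha_s(H)\) be the
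maximum size of a vertex set containing no complete \(k\)-graph \(K_s^{(k)}\).
For \(k\le s<t\), let \(f^{(k)}_{s,t}(n)\) be the minimum of \(\alpha_s(H)\) over
all \(K_t^{(k)}\)-free \(k\)-graphs \(H\) on \(n\) vertices. The function is
nonincreasing in \(t\), so upper bounds are hardest to obtain when \(t=s+1\). For
graphs, this case goes back to Erd\H{o}s and Rogers~\cite{ER}, and Morris,
Sahasrabudhe and Verstra\"ete~\cite{MSV} recently completed the proof that
\(f^{(2)}_{s,s+1}(n)=\Theta(\sqrt{n\log n})\).

Far less is known for hypergraphs. Write \(\log_{(i)}\) for the \(i\)-fold
iterated logarithm to base \(2\). For fixed \(s\ge k\ge3\),
\begin{equation}\label{eq:old}
  \bigl(\log_{(k-2)}n\bigr)^{1/3-o(1)}
  \le f^{(k)}_{s,s+1}(n)\le O\bigl((\log n)^{1/(k-2)}\bigr).
\end{equation}
The upper bound is due to Dudek and Mubayi~\cite{DM}. The lower bound is due to
Conlon, Fox and Sudakov~\cite{CFS14}, who improved the exponent \(1/4\)
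of~\cite{DM}. The two sides differ by \(k-3\) logarithms, and the following
question originates in~\cite{DM}.

\begin{problem}\label{pbm:DM}
Can the upper bound in \eqref{eq:old} be replaced by an iterated logarithm? How
many iterations does \(f^{(k)}_{s,s+1}(n)\) involve?
\end{problem}

For \(s=k\) this is a question about off-diagonal Ramsey numbers, and Du, Hu, Liu
and Wang~\cite{DHLW-R} showed that the answer is \(k-2\). For \(s=k+1\), Mubayi
and Suk~\cite{MS} obtained \(k-13\) iterations and predicted the exact number.

\begin{conjecture}[Mubayi and Suk~\cite{MS}]\label{conj:MS}
For every \(k\ge3\), \(f^{(k)}_{k+1,k+2}(n)=(\log_{(k-2)}n)^{\Theta(1)}\).
\end{conjecture}

Fan, Hu, Lin and Lu~\cite{FHLL} reached \(k-3\) iterations for \(s=k+1\). Lin and
Niu~\cite{LN} then answered a question from~\cite{CFS15} by proving that
\begin{equation}\label{eq:LN}
  f^{(4)}_{s,s+1}(n)\le
  \exp\left(O\left(\frac{\log\log n}{\log\log\log n}\right)\right)
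  =(\log n)^{o(1)}
\end{equation}
for every fixed \(s\ge4\), and deduced that
\(f^{(k)}_{k+1,k+2}(n)=(\log_{(k-3)}n)^{o(1)}\). For non-consecutive clique
sizes, \(f^{(k)}_{k+1,t}(n)=(\log_{(k-2)}n)^{\Theta(1)}\) when
\(t\ge k+7\)~\cite{DHLW-S}.

All of these iterated-logarithmic bounds have \(s\le k+1\). To our knowledge,
there was no pair \((k,s)\) with \(s\ge k+2\) for which even
\(f^{(k)}_{s,s+1}(n)\le(\log\log n)^{O(1)}\) was known. Our main result gives
almost the full number of logarithms, for clique sizes up to doubly exponential
in a power of \(k\).

\begin{theorem}\label{thm:main}
There is an absolute constant \(C\) with the following property. If \(s\ge k\)
and \(\ell\ge1\) are integers such that
\[
  \ell\le k-C\bigl(\log\log(s-k+4)\bigr)^2,
\]
then \(f^{(k)}_{s,s+1}(n)\le\log_{(\ell)}n\) for all sufficiently large \(n\).
\end{theorem}

Together with \eqref{eq:old}, Theorem~\ref{thm:main} shows that the number of
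iterations in Problem~\ref{pbm:DM} is \(k-O(1)\) when \(s-k\) is bounded, and
\((1-o(1))k\) when \(s\le2^{2^{o(\sqrt k)}}\). The construction is explicit. We
explain in Section~\ref{sec:conclusion} why constructions of this kind must lose
a power of \(\log\log s\).

The constant \(C\) is large. For moderate values of \(s-k\), one ingredient of
the proof gives good constants on its own.

\begin{theorem}\label{thm:explicit}
If \(5\le k_0\le k\le s\) and \(s-k\le2^{k_0-2}-k_0-1\), then
\[
  f^{(k)}_{s,s+1}(n)=\bigl(\log_{(k-k_0+1)}n\bigr)^{o(1)}.
\]
\end{theorem}

For instance, this gives \(k-4\) iterations for \(s=k+2\), and \(k-5\) for
\(s\le k+9\).

In the other direction, we record that the exponent \(1/3\) in \eqref{eq:old} can
be raised to \(1/2\). This is a short consequence of the greedy argument for
stars versus cliques (see Erd\H{o}s and Hajnal~\cite{EH72} and Fox and
He~\cite{FH}).

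\begin{proposition}\label{prop:lower}
For fixed \(s\ge k\ge3\), we have
\(f^{(k)}_{s,s+1}(n)=\Omega\bigl((\log_{(k-2)}n/\log_{(k-1)}n)^{1/2}\bigr)\).
\end{proposition}

We do not settle Conjecture~\ref{conj:MS}. By the recursions in~\cite{FHLL}, it
reduces to the case \(k=4\). Lin and Niu~\cite{LN} asked more generally whether
\(f^{(4)}_{s,s+1}(n)\le(\log\log n)^{O(1)}\) for all \(s\ge5\), and suggested a
more efficient lifting as one possible route. Our second main result rules out
every lifting of the usual kind. For distinct \(x,y\in\{0,1\}^N\), let
\(\delta(x,y)\) be the largest coordinate at which they differ, and write \(x<y\)
if \(x\) is \(0\) there. A \emph{stepping-up \(4\)-graph} is a \(4\)-graph on
\(\{0,1\}^N\) in which the triple
\((\delta(x_1,x_2),\delta(x_2,x_3),\delta(x_3,x_4))\) determines, by an arbitrary
rule, whether \(x_1<x_2<x_3<x_4\) form an edge. The construction behind
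\eqref{eq:LN} is an example.

\begin{theorem}\label{thm:barrier}
Let \(s\ge5\), and let \(n=2^N\) be sufficiently large. Every
\(K_{s+1}^{(4)}\)-free stepping-up \(4\)-graph \(H\) on \(n\) vertices satisfies
\[
  \alpha_s(H)\ge2^{\lfloor(\log\log n)^{1/(2s^2)}\rfloor}.
\]
\end{theorem}

Thus the best bound obtainable from stepping-up \(4\)-graphs has the form
\(\exp((\log\log n)^{\Theta(1)})\), which exceeds every power of \(\log\log n\).

\medskip
Section~\ref{sec:prelim} contains the facts about binary sequences that we need.
We prove Theorems~\ref{thm:main} and~\ref{thm:explicit} in
Section~\ref{sec:upper}, and Proposition~\ref{prop:lower} and
Theorem~\ref{thm:barrier} in Section~\ref{sec:lower}.
Section~\ref{sec:conclusion} describes what remains open.

\section{Preliminaries}\label{sec:prelim}

We write \([m]=\{1,\dots,m\}\), and \(\exp_{(i)}\) for the \(i\)-fold iterate of
\(x\mapsto2^x\). Both \(\exp_{(0)}\) and \(\log_{(0)}\) are the identity. Passing
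to induced subhypergraphs shows that \(f^{(k)}_{s,t}(n)\) is nondecreasing in
\(n\).

For a finite linearly ordered set \(A\), let \(T_j(A)\) be obtained by deleting
its \(j\) smallest and \(j\) largest elements; it is empty if \(|A|\le2j\). Note
that \(B\subseteq A\) implies \(T_j(B)\subseteq T_j(A)\).

Let \(V\) be a finite linearly ordered set, and define \(\delta\) and the order on
\(\{0,1\}^V\) as in the introduction. For
\(A=\{x_1<\dots<x_m\}\subseteq\{0,1\}^V\), put \(d_i=\delta(x_i,x_{i+1})\). It is
standard (see~\cite{GRS}) that
\begin{equation}\label{eq:delta}
  \delta(x_i,x_j)=\max\{d_i,\dots,d_{j-1}\}\qquad(i<j),
\end{equation}
and that this maximum is attained only once. In particular \(d_i\ne d_{i+1}\).
Let
\[
  \delta(A)=\{\delta(x,y):x,y\in A,\ x\ne y\}=\{d_1,\dots,d_{m-1}\}\subseteq V.
\]
We call \(A\) \emph{increasing} if \(d_1<\dots<d_{m-1}\), \emph{decreasing} if
\(d_1>\dots>d_{m-1}\), and \emph{monotone} in either case.

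\begin{lemma}\label{lem:monotone}
Let \(A\subseteq\{0,1\}^V\) be nonempty.

(i) If \(A\) is increasing (decreasing), then so is every subset of \(A\).

(ii) If \(A\) is monotone, then \(|\delta(A)|=|A|-1\) and
\(\delta(T_j(A))=T_j(\delta(A))\). Moreover, each \(E\subseteq\delta(A)\) equals
\(\delta(B)\) for some \(B\subseteq A\) with \(|B|=|E|+1\).

(iii) If \(A\) is not monotone, then it has a non-monotone subset of size \(4\).
If it is not decreasing, then it has a subset of size \(3\) that is not
decreasing.
\end{lemma}

\begin{proof}
By \eqref{eq:delta}, \(\delta(x_i,x_j)\) equals \(d_{j-1}\) if \(A\) is
increasing, and \(d_i\) if \(A\) is decreasing. This gives (i) and (ii), with
\(B=\{x_1\}\cup\{x_{i+1}:d_i\in E\}\) and \(B=\{x_i:d_i\in E\}\cup\{x_m\}\),
respectively. For (iii), take consecutive elements.
\end{proof}

A \emph{complete tree of depth \(0\)} is a single point of \(\{0,1\}^V\). A
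\emph{complete tree of depth \(d+1\)} is a union \(A_0\cup A_1\) of two complete
trees of depth \(d\), where \(A_0<A_1\) and \(\delta(\max A_0,\min A_1)\) exceeds
every element of \(\delta(A_0)\cup\delta(A_1)\). Dichotomies such as the
following are familiar in stepping-up arguments; see, for example, \cite{DGHY}.

\begin{lemma}\label{lem:tree}
Let \(m,d\ge1\). Every \(A\subseteq\{0,1\}^V\) with \(|A|>(2m)^{d-1}\) contains a
monotone set of size \(m+1\) or a complete tree of depth \(d\).
\end{lemma}

\begin{proof}
The case \(d=1\) is clear. Let \(d\ge2\), and suppose that \(A\) contains neither
structure. Cut \(A\) into two intervals at its largest \(d_i\). One of them
contains no complete tree of depth \(d-1\), so it has at most \((2m)^{d-2}\)
points by induction. Discard it, and repeat with the other interval until one
point remains. This point, together with one point from each interval discarded
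on the left, forms a decreasing set. Hence at most \(m-1\) intervals are
discarded on the left, and likewise on the right. So
\(|A|\le1+2(m-1)(2m)^{d-2}\le(2m)^{d-1}\), a contradiction.
\end{proof}

For nonempty \(A\subseteq\{0,1\}^V\), the nonempty sets
\[
  A_v=\{x\in A\setminus\{\min A\}:\delta(\min A,x)=v\}
\]
are the \emph{teeth} of \(A\), and \(v\) is the \emph{label} of \(A_v\). By
\eqref{eq:delta}, the teeth are consecutive intervals of \(A\), in increasing
order of label. The \emph{spine} \(\operatorname{sp}(A)\subseteq V\) consists of
the labels of all teeth except the first. We call \(A\) a \emph{comb} if each of
its teeth is decreasing.

\begin{lemma}\label{lem:comb}
Let \(A\) be a comb and let \(\emptyset\ne B\subseteq A\).

(i) The teeth of \(B\) are contained in distinct teeth of \(A\), in the same
order. Hence \(B\) is a comb. Also,
\(\operatorname{sp}(B)\subseteq\operatorname{sp}(A)\).

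(ii) If \(B\) is monotone, then \(T_1(\delta(B))\) is contained in
\(\operatorname{sp}(A)\), or in \(\delta(A_v)\) for some tooth \(A_v\).
\end{lemma}

\begin{proof}
Part (i) is clear if \(\min B=\min A\). Otherwise \(y=\min B\) lies in a tooth
\(A_v\). For \(z\in A_w\) with \(w>v\) we have \(\delta(y,z)=w\). Since \(A_v\) is
decreasing, \(\delta(y,z)\) takes a single value, smaller than \(v\), for all
\(z\in A_v\) with \(z>y\). The teeth of \(B\) are therefore the nonempty sets
among \((B\cap A_v)\setminus\{y\}\) and \(B\cap A_w\) for \(w>v\), and the latter
keep their labels. This proves (i).

For (ii), assume \(|B|\ge2\). If \(B\) is increasing, then
\(\operatorname{sp}(B)\) is \(\delta(B)\) without its minimum. If \(B\) is
decreasing, it has a single tooth \(B'\), and \(\delta(B')\) is \(\delta(B)\)
without its maximum. Now apply (i).
\end{proof}

\noindent{\em Overview of the proofs of the main results.}
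Stepping up turns a clique of size \(s-1\) into a monotone clique of size \(s\).
The difficulty comes from complete trees, which are large but have only short
monotone subsets. Mubayi and Suk~\cite{MS} and Fan, Hu, Lin and Lu~\cite{FHLL}
handled \(s=k+1\) by making certain non-monotone \(k\)-sets edges. We first
extend their idea to all \(s\le2^{k-3}\), using a family of binary words that is
closed under taking subsequences.

For much larger \(s\), every \(s\)-set has monotone \(k\)-subsets, so the two
kinds of edges cannot be kept apart. Inside a complete tree we then take as our
clique a comb with about \(\sqrt s\) teeth of size about \(\sqrt s\). These sizes
are enforced by the same construction, one level down and with smaller
parameters. The main work is to make the rules for different parameters
compatible while keeping the clique number exactly \(s\). The recursion has depth
\(O(\log\log s)\), and each round costs \(O(\log\log s)\) logarithms.

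For Theorem~\ref{thm:barrier}, we observe that if monotone copies of
\(K_s^{(4)}\) are plentiful, then \(K_{s+1}^{(4)}\)-freeness lets us avoid edges
with \(d_1<d_2>d_3\). We build a tree with no such edges, and then pass to a
subtree with no monotone edges either.

\section{Upper bounds}\label{sec:upper}

\subsection{Stepping up when \texorpdfstring{\(s\le2^{k-3}\)}{s is at most exponential}}

\begin{lemma}\label{lem:step}
If \(k\le s\le2^{k-3}\) and \(N\ge1\), then
\[
  f^{(k)}_{s,s+1}(2^N)\le\bigl(2f^{(k-1)}_{s-1,s}(N)+2\bigr)^{\lceil\log s\rceil}.
\]
\end{lemma}

\begin{proof}
Put \(d=\lceil\log s\rceil\le k-3\), and choose \(U\subseteq\{0,1\}^{d-1}\) with
\(|U|=s-2^{d-1}\). Let \(W\) consist of all binary words of length at most
\(d-1\), together with \(u0\) and \(u1\) for \(u\in U\). Then \(W\) is closed
under taking subsequences, and has exactly \(s\) maximal elements in the prefix
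order.

For \(x\in A\subseteq\{0,1\}^N\), the \emph{word of \(x\) in \(A\)} is
\(x_{v_1}\cdots x_{v_l}\), where \(v_1>\dots>v_l\) are the values
\(\delta(x,y)\) with \(y\in A\setminus\{x\}\). Call \(A\) \emph{flat} if the
words of all its points lie in \(W\). We need four facts.

First, a flat set has at most \(s\) points. Indeed, the words of distinct points
\(x,y\) agree until the letter indexed by \(\delta(x,y)\), and differ there.
Second, a non-flat set has a non-flat subset of size at most \(d+2\), because a
word outside \(W\) has a subsequence of length at most \(d+1\) outside \(W\).
Third, subsets of flat sets are flat. Fourth, a monotone \((k-1)\)-set is not
flat, since one of its words has length \(k-2>d\).

Let \(G\) be a \(K_s^{(k-1)}\)-free \((k-1)\)-graph on \([N]\) with
\(\alpha_{s-1}(G)=f^{(k-1)}_{s-1,s}(N)\). The edges of \(H\) are the flat
\(k\)-subsets of \(\{0,1\}^N\), and the monotone \(k\)-subsets \(B\) with
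\(\delta(B)\in E(G)\).

Suppose that \(A\) spans a \(K_{s+1}^{(k)}\) in \(H\). A flat \(k\)-set and a
monotone \(k\)-set cannot share \(k-1\) points. Exchanging one point at a time,
we see that the \(k\)-subsets of \(A\) are either all flat, or all monotone and
not flat. In the first case \(A\) is flat, which is impossible. In the second,
Lemma~\ref{lem:monotone} shows that \(A\) is monotone and that \(\delta(A)\)
spans a \(K_s^{(k-1)}\) in \(G\), which is also impossible.

Finally, apply Lemma~\ref{lem:tree} with \(m=\alpha_{s-1}(G)+1\). A monotone set
of size \(m+1\) contains a \(K_s^{(k)}\), by Lemma~\ref{lem:monotone}. In a
complete tree of depth \(d\), the words are exactly the words of length \(d\).
Deleting the points with words \(u1\), \(u\notin U\), leaves a flat \(s\)-set,
which spans a \(K_s^{(k)}\). Thus \(\alpha_s(H)\le(2m)^d\).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:explicit}]
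Put \(j=s-k\) and \(t=k_0+j\). Given a \(4\)-graph, take its cliques of size
\(k_0\) as the edges of a \(k_0\)-graph. This preserves the cliques of sizes
\(t\) and \(t+1\), so \(f^{(k_0)}_{t,t+1}(n)=(\log n)^{o(1)}\) by \eqref{eq:LN}.
By hypothesis, \(\kappa+j\le2^{\kappa-3}\) for \(\kappa=k_0+1\), and hence for
all larger \(\kappa\). Apply Lemma~\ref{lem:step} in uniformities
\(k_0+1,\dots,k\), each time with \(N=\lceil\log n\rceil\).
\end{proof}

\subsection{The parameters}

We turn to large clique sizes. For integers \(s\ge10\), put
\[
  \gamma(s)=10\ln\ln s,\qquad c(s)=\lceil\gamma(s)\rceil.
\]
Let \(s_0\) be a large integer, and for \(s>s_0\) define
\[
  p(s)=\bigl\lfloor(s-s^{3/5})^{1/2}\bigr\rfloor,\qquad
  r(s)=s-2c(s)-p(s)^2-p(s)-2,\qquad
  q(s)=\lceil s^{9/10}\rceil.
\]
These are \((1+o(1))s^\theta\) with \(\theta=1/2\), \(3/5\) and \(9/10\),
respectively. The corresponding values of \(10\ln\theta\) are \(-6.931\ldots\),
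\(-5.108\ldots\) and \(-1.053\ldots\). We fix \(s_0\ge e^{10}\) so large that the
following hold for all \(s>s_0\). First, for each \(x\in\{p,r,q\}\) with its
exponent \(\theta\),
\begin{equation}\label{eq:gamma}
  |\gamma(x(s))-\gamma(s)-10\ln\theta|\le\frac1{10\ln s}\le0.01.
\end{equation}
Second,
\[
  10\le p(s)\le r(s)\le q(s)<s-2c(s),\qquad
  \ln r(s)\le\tfrac23\ln s,\qquad
  \gamma(s)-\gamma(s-1)\le0.01.
\]

For integers \(s,t\ge10\) and \(j\ge0\), write \(s\preceq_jt\) if either \(j=0\)
and \(s=t\), or
\[
  \gamma(t)-\gamma(s)\ge2j+1-\frac1{\ln s}.
\]
This will guarantee that the rule with parameter \(t\) accepts our cliques of
size \(s\), even after \(j\) arbitrary points are added at each end. In both
cases \(\gamma(t)-\gamma(s)\ge2j\). As \(\gamma\) has derivative less than \(1\)
on \([10,\infty)\),
\begin{equation}\label{eq:room}
  s\preceq_jt\quad\Longrightarrow\quad t\ge s+2j\quad\text{and}\quad c(t)\ge c(s)+j.
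\end{equation}

\begin{lemma}\label{lem:parameters}
Suppose that \(s>s_0\) and \(s\preceq_jt\). Then:

(i) \(s-1\preceq_jt-1\);

(ii) if \(j\ge1\), then \(s-1\preceq_0q(t)\);

(iii) if \(x\in\{p(s),r(s)\}\), then \(x\preceq_{j+2}t-1\) and \(x\preceq_1q(t)\);

(iv) \(p(s)\preceq_0p(t)\), \(r(s)\preceq_0r(t)\) and \(p(s)\preceq_0r(t)\).
\end{lemma}

\begin{proof}
Part (i) follows from the concavity of \(\gamma\). For the rest we use
\eqref{eq:gamma}. In (ii), \(\gamma(q(t))-\gamma(s-1)\ge2.9-1.07>1\). In (iii),
\[
  \gamma(t-1)-\gamma(x)\ge2j+5.08,\qquad\gamma(q(t))-\gamma(x)\ge4.
\]
The first two relations in (iv) are trivial if \(s=t\). Otherwise, for
\(x\in\{p,r\}\),
\[
  \gamma(x(t))-\gamma(x(s))\ge1-\frac{1.2}{\ln s}\ge1-\frac1{\ln x(s)}.
\]
Lastly, \(\gamma(r(t))-\gamma(p(s))\ge1.8\).
\end{proof}

\subsection{The construction}

Let \(M\) be a positive integer, and put \(V_0=[M]\) and
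\(V_h=\{0,1\}^{V_{h-1}}\) for \(h\ge1\). Thus \(|V_h|=\exp_{(h)}(M)\), and
\(\delta(A)\subseteq V_{h-1}\) for \(A\subseteq V_h\).

For all \(s\ge10\), we define \emph{\(s\)-admissible} and \emph{\(s\)-good}
subsets of \(V_h\) by recursion on \(h\). A set is \(s\)-good if all its subsets
are \(s\)-admissible, and \emph{\(s\)-bad} otherwise. Given \(A\subseteq V_h\),
write \(A'=T_{c(s)}(A)\). Then \(A\) is \(s\)-admissible if \(|A|\le s\) and one
of the following holds, where (A1)--(A3) are available only if \(h\ge1\) and
\(s>s_0\).
\begin{itemize}
\item[(A0)] \(|A|\le s_0+2c(s)\).
\item[(A1)] \(A\) is monotone, and \(\delta(A)\) is \((s-1)\)-good.
\item[(A2)] \(A\) is not monotone, \(A'\) is monotone, and \(\delta(A')\) is
\(q(s)\)-good.
\item[(A3)] \(A'\) is a comb that is not monotone, and \(\operatorname{sp}(A')\)
is \(p(s)\)-good. Moreover, \(\delta(Z)\) is \(r(s)\)-good for the last tooth
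\(Z\) of \(A'\), and \(p(s)\)-good for every other tooth \(Z\).
\end{itemize}
The edges of our \(k\)-graph will be the \(s\)-good \(k\)-subsets of \(V_h\), for
a suitable \(h\). The next lemma will show that it has no clique of size \(s+1\).
Put
\[
  w(s)=s_0+3\gamma(s)^2.
\]

\begin{lemma}\label{lem:witness}
Let \(h\ge0\) and \(s\ge10\). Every \(A\subseteq V_h\) with \(|A|\ge s+1\) has an
\(s\)-bad subset of size at most \(h+w(s)\).
\end{lemma}

\begin{proof}
We use induction on \(h\), and may assume that \(|A|=s+1\). Write \(c=c(s)\) and
\(b=s_0+2c+1\le w(s)\). If \(s+1\le b\), take \(A\) itself. Otherwise, if
\(h=0\), take any \(b\) points of \(A\).

So suppose that \(h\ge1\) and \(s\ge b\), and write \(p,q,r\) for
\(p(s),q(s),r(s)\). It suffices to find \(B_0\subseteq A\) with
\(|B_0|\le h+w(s)\) such that every \(B\) with \(B_0\subseteq B\subseteq A\)
violates (A1)--(A3). Such a \(B\) of size \(\max\{|B_0|,b\}\) also violates (A0).
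Since \(\gamma(s)-\gamma(q)\ge1\) and \(\gamma(s)\ge23\), we have
\begin{equation}\label{eq:w}
  w(s)\ge w(q)+3\gamma(s)\ge w(q)+2c+7.
\end{equation}

\medskip
\textbf{Case 1: \(A\) is monotone.}\;
Then \(|\delta(A)|=s\), so \(\delta(A)\) has an \((s-1)\)-bad subset \(E\) with
\(|E|\le h-1+w(s)\). Take \(B_0\subseteq A\) with \(\delta(B_0)=E\) and
\(|B_0|=|E|+1\). Each \(B\) as above is monotone and has \(\delta(B)\supseteq E\),
so it violates (A1)--(A3).

\medskip
In the remaining cases, we put the \(c\) smallest and \(c\) largest points of
\(A\) into \(B_0\). This ensures that \(B':=T_c(B)\) equals \(B\cap A'\).

\medskip
\textbf{Case 2: \(A\) is not monotone, but \(A'\) is.}\;
Here \(|\delta(A')|=s-2c>q\), so \(\delta(A')\) has a \(q\)-bad subset \(E\) with
\(|E|\le h-1+w(q)\). Add to \(B_0\) a non-monotone \(4\)-subset of \(A\), and
\(|E|+1\) points of \(A'\) whose set of \(\delta\)-values is \(E\). Then \(B\) is
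not monotone, \(B'\) is monotone, and \(\delta(B')\supseteq E\). So (A1)--(A3)
fail, and \(|B_0|\le h+w(s)\) by \eqref{eq:w}.

\medskip
\textbf{Case 3: \(A'\) is not monotone.}\;
Add to \(B_0\) a non-monotone \(4\)-subset of \(A'\), which rules out (A1) and
(A2). Add also \(\min A'\) and \(\max A'\). The teeth of \(B'\) are now the
nonempty intersections of \(B\) with the teeth of \(A'\), with the same labels,
and the last tooth of \(B'\) lies in the last tooth of \(A'\).

If some tooth of \(A'\) is not decreasing, add three points that witness this.
Otherwise \(A'\) is a comb. Since
\[
  |A'|=s+1-2c>1+p(p+1)+(r+1),
\]
it has at least \(p+2\) teeth, or a tooth other than the last with at least
\(p+2\) points, or a last tooth with at least \(r+2\) points. In the first event,
induction gives a \(p\)-bad set \(E\subseteq\operatorname{sp}(A')\). We add a
point of the first tooth and a point of each tooth with label in \(E\), so that
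\(E\subseteq\operatorname{sp}(B')\). In the other two events, let \(Z\) be the
large tooth. Induction gives a set \(E\subseteq\delta(Z)\) that is \(p\)-bad or
\(r\)-bad, respectively, and we add \(|E|+1\) points of \(Z\) whose set of
\(\delta\)-values is \(E\). Always \(|E|\le h-1+w(q)\).

In every event (A3) fails for \(B\), and \(|B_0|\le2c+6+h+w(q)\le h+w(s)\).
\end{proof}

\subsection{Cliques of size exactly \texorpdfstring{\(s\)}{s}}

We next single out the sets that will serve as cliques. For \(s\ge10\), an
\(s\)-element set \(S\subseteq V_h\) is \emph{\(s\)-special} if \(s\le s_0\), or
if \(s>s_0\), \(h\ge1\) and one of the following holds.
\begin{itemize}
\item[(S1)] \(S\) is monotone, and \(\delta(S)\) is \((s-1)\)-special.
\item[(S2)] \(S=L\cup S^*\cup R\), where \(L<S^*<R\) and \(|L|=|R|=c(s)\), and:
\begin{itemize}
\item \(S^*\) is a comb whose spine is \(p(s)\)-special;
\item \(\delta(Z)\) is \(r(s)\)-special for the last tooth \(Z\) of \(S^*\), and
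\(p(s)\)-special for every other tooth \(Z\);
\item every monotone subset of \(S\) with at least two points in \(S^*\) has at
most one point in each of \(L\) and \(R\).
\end{itemize}
\end{itemize}
In (S2) the comb has \(p(s)+1\) teeth, and the sizes add up to \(s\) by the
definition of \(r(s)\).

We need to know that \(s\)-special sets are \(s\)-good. For the induction we
prove a stronger statement, which allows stray points at both ends.

\begin{lemma}\label{lem:special}
Let \(S\subseteq V_h\) be \(s\)-special, and let \(s\preceq_jt\). Then every
\(X\subseteq V_h\) with \(T_j(X)\subseteq S\) is \(t\)-good. In particular, \(S\)
is \(s\)-good.
\end{lemma}

\begin{proof}
We use induction on \(h\). The hypothesis on \(X\) passes to subsets, so it is
enough to show that \(X\) is \(t\)-admissible. By \eqref{eq:room},
\(|X|\le s+2j\le t\). If \(|X|\le s_0+2c(t)\), then (A0) holds. This covers
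\(s\le s_0\), as \(j\le c(t)\), and hence it covers \(h=0\).

We may therefore assume that \(h\ge1\), that \(t\ge s>s_0\), and that
\(X'=T_{c(t)}(X)\) has at least two points. By \eqref{eq:room},
\begin{equation}\label{eq:core}
  X'\subseteq T_{c(s)}(T_j(X))\subseteq T_{c(s)}(S).
\end{equation}
Below, (i)--(iv) refer to Lemma~\ref{lem:parameters}.

Suppose first that \(S\) satisfies (S1). If \(X\) is monotone, then
\(T_j(\delta(X))=\delta(T_j(X))\subseteq\delta(S)\). By (i) and induction,
\(\delta(X)\) is \((t-1)\)-good, so (A1) holds. If \(X\) is not monotone, then
\(X\not\subseteq S\), so \(j\ge1\). The set \(X'\subseteq S\) is monotone, and
\(\delta(X')\subseteq\delta(S)\) is \(q(t)\)-good by (ii) and induction. So (A2)
holds.

Now suppose that \(S\) satisfies (S2). Then \(X'\subseteq S^*\) by
\eqref{eq:core}. There are three cases.

\medskip
\textbf{Case 1: \(X\) is monotone.}\;
The monotone set \(T_j(X)\subseteq S\) contains \(X'\), so it has at most one
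point in each of \(L\) and \(R\). Thus \(T_{j+1}(X)\subseteq S^*\). By
Lemma~\ref{lem:comb}(ii), the set
\[
  T_{j+2}(\delta(X))=T_1\bigl(\delta(T_{j+1}(X))\bigr)
\]
lies in a \(p(s)\)-special or \(r(s)\)-special subset of \(V_{h-1}\). By (iii)
and induction, \(\delta(X)\) is \((t-1)\)-good, and (A1) holds.

\medskip
\textbf{Case 2: \(X\) is not monotone, but \(X'\) is.}\;
By Lemma~\ref{lem:comb}(ii), \(T_1(\delta(X'))\) lies in a \(p(s)\)-special or
\(r(s)\)-special set. By (iii) and induction, \(\delta(X')\) is \(q(t)\)-good,
and (A2) holds.

\medskip
\textbf{Case 3: \(X'\) is not monotone.}\;
By Lemma~\ref{lem:comb}(i), \(X'\) is a comb whose spine lies in a
\(p(s)\)-special set. A tooth \(Z\) of \(X'\) other than the last lies in a tooth
of \(S^*\) other than the last, so \(\delta(Z)\) lies in a \(p(s)\)-special set.
For the last tooth \(Z\), the set \(\delta(Z)\) lies in a \(p(s)\)-special or
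\(r(s)\)-special set. By (iv) and induction, (A3) holds.
\end{proof}

\subsection{Special sets are unavoidable}

Let \(\nu(h,s)\) be the least positive integer such that every subset of \(V_h\)
with at least \(\nu(h,s)\) points contains an \(s\)-special set. Vacuously,
\(\nu(h,s)\le|V_h|+1\). The point of the next lemma is that the number of
exponentials does not depend on \(h\).

\begin{lemma}\label{lem:unavoidable}
For fixed \(h\ge0\) and \(s\ge10\), and all sufficiently large \(M\), we have
\(\nu(h,s)\le\exp_{(c(s))}(M)\).
\end{lemma}

\begin{proof}
Put \(F=\exp_{(c(s)-2)}(M)\). We prove by induction on \(h\) that
\(\log\nu(h,s)\le F^{O(1)}\), with a constant depending on \(h\) and \(s\). This
suffices. If \(h=0\) or \(s\le s_0\), then \(\nu(h,s)\le\max\{M+1,s_0\}\).
Otherwise, let
\[
  m=\nu(h-1,s-1),\qquad a=\max\{\nu(h-1,p(s)),\ \nu(h-1,r(s)),\ c(s)\}.
\]
We claim that
\begin{equation}\label{eq:nu}
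  \nu(h,s)\le(2m)^{2a+3}.
\end{equation}
A monotone set of size \(m+1\) contains a set satisfying (S1), by
Lemma~\ref{lem:monotone}. In view of Lemma~\ref{lem:tree}, it remains to find a
set satisfying (S2) in a complete tree of depth \(2a+3\).

Such a tree consists of four complete trees \(Q_1<Q_2<Q_3<Q_4\) of depth
\(2a+1\). By induction on \(d\), a complete tree of depth \(d\) contains a
decreasing set of size \(d+1\), and its teeth are complete trees of depths
\(0,1,\dots,d-1\), in this order. Among the labels of the last \(a\) teeth of
\(Q_2\), choose a \(p(s)\)-special set. Consider the corresponding teeth together
with the tooth of depth \(a\). Each contains a decreasing set of size \(a+1\). So
in each we can choose a decreasing set \(Z\) such that \(\delta(Z)\) is
\(r(s)\)-special for the last of these teeth, and \(p(s)\)-special for the
others. These sets and \(\min Q_2\) form the comb \(S^*\).

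Take any \(L\subseteq Q_1\) and \(R\subseteq Q_3\) of size \(c(s)\). Two points
of \(S^*\) and two points of \(L\), or of \(R\), give a \(4\)-set with
\(d_1<d_2>d_3\). Hence the last condition of (S2) holds, and \eqref{eq:nu}
follows.

By \eqref{eq:gamma}, \(c(p(s))\le c(r(s))\le c(s)-2\). So the induction
hypothesis gives \(a\le F\) and \(\log m\le F^{O(1)}\), and \eqref{eq:nu}
completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We first show that there is an absolute constant \(C_1\) such that, for all
\(s\ge k\ge10\) and all large \(n\),
\begin{equation}\label{eq:firststage}
  f^{(k)}_{s,s+1}(n)\le\log_{(\ell_1)}n
  \quad\text{for some integer }\ell_1\ge\max\{0,\ k-C_1(\log\log s)^2\}.
\end{equation}
Put \(h=k-\lceil w(s)\rceil\) and \(\ell_1=\max\{0,h-c(s)-1\}\). There is nothing
to prove if \(\ell_1=0\). Otherwise take \(M=\lceil\log_{(h)}n\rceil\), so that
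\(|V_h|\ge n\), and let \(H\) be the \(k\)-graph formed by the \(s\)-good
\(k\)-subsets of \(V_h\).

By Lemma~\ref{lem:witness}, every \((s+1)\)-set has an \(s\)-bad subset of size
at most \(k\), and hence one of size exactly \(k\). So \(H\) is
\(K_{s+1}^{(k)}\)-free. By Lemma~\ref{lem:special}, every \(s\)-special set spans
a \(K_s^{(k)}\). As \(M\le\log_{(h-1)}n\), Lemma~\ref{lem:unavoidable} gives
\[
  \alpha_s(H)<\exp_{(c(s))}(M)\le\log_{(h-c(s)-1)}n.
\]
This proves \eqref{eq:firststage}.

Now let \(C=4C_1+10\), and let \(k,s,\ell\) be as in the theorem. Put \(j=s-k\)
and \(\lambda=\log\log(j+4)\ge1\), and note that \(k\ge10\). Let
\(k_1=\min\{k,j+10\}\). Then \(\log\log(k_1+j)\le2\lambda\). Apply
\eqref{eq:firststage} in uniformity \(k_1\) with clique size \(k_1+j\). For
\(k_1<\kappa\le k\) we have \(\kappa+j\le2\kappa\le2^{\kappa-3}\), so
Lemma~\ref{lem:step} applies in each of these uniformities. We obtain
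\[
  f^{(k)}_{s,s+1}(n)\le\bigl(\log_{(\ell_2)}n\bigr)^{O(1)}
  \quad\text{for some }\ell_2\ge k-4C_1\lambda^2\ge\ell+1.
\]
The right side is at most \(\log_{(\ell)}n\) for large \(n\).
\end{proof}

\section{Lower bounds}\label{sec:lower}

\subsection{Arbitrary hypergraphs}

\begin{proof}[Proof of Proposition~\ref{prop:lower}]
Let \(H\) be a \(K_{s+1}^{(3)}\)-free \(3\)-graph on \(n\ge(2m)^{m^2}\) vertices.
We maintain a set \(I\), sets \(J_v\) for \(v\in I\), and a set \(X\), starting
with \(I=\emptyset\) and \(X=V(H)\). At each step, remove a vertex \(y\) from
\(X\). Assign to each remaining \(z\in X\) a vertex \(v\in I\) with
\(vyz\in E(H)\), or the symbol \(*\) if there is none. Replace \(X\) by the
largest class. If this is the class of \(v\), add \(y\) to \(J_v\). Otherwise add
\(y\) to \(I\), and set \(J_y=\emptyset\).

While \(|I|<m\), each step divides \(|X|\) by at most \(2m\). So within \(m^2\)
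steps, \(I\) or some \(J_v\) reaches size \(m\). The set \(I\) is independent.
Every pair in \(J_v\) forms an edge with \(v\), so \(J_v\) is
\(K_s^{(3)}\)-free. Hence \(\alpha_s(H)\ge m\), which proves the case \(k=3\).

Let \(k\ge4\), and let \(N\) be large. By the argument of Erd\H{o}s and
Rado~\cite{ERado}, every \(k\)-graph \(H\) on \(2^{N^{k-1}}\) vertices has a
sequence \(v_1,\dots,v_{N+1}\) in which the first \(k-1\) terms of a \(k\)-subset
determine whether it is an edge. This defines a \((k-1)\)-graph \(G\) on
\(v_1,\dots,v_N\). If \(H\) is \(K_{s+1}^{(k)}\)-free, then \(G\) is
\(K_s^{(k-1)}\)-free, and \(\alpha_s(H)\ge\alpha_{s-1}(G)\). Thus
\(f^{(k)}_{s,s+1}(2^{N^{k-1}})\ge f^{(k-1)}_{s-1,s}(N)\), and the proposition
follows by induction on \(k\).
\end{proof}

\subsection{Independent subtrees}

We need a Ramsey lemma for sets of binary words. A \emph{subtree of height \(0\)}
is the empty set. A \emph{subtree of height \(l+1\)} consists of a word \(u\),
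called its root, and two subtrees of height \(l\), whose words begin with \(u0\)
and \(u1\), respectively. Let \(\operatorname{rk}Z\) be the largest height of a
subtree contained in the finite set \(Z\). We use the well-known inequality
(see~\cite{Hodges})
\begin{equation}\label{eq:rank}
  \operatorname{rk}(Z\cup Z')\le\operatorname{rk}Z+\operatorname{rk}Z'.
\end{equation}
To see it, we check by induction that a red/blue coloring of a subtree of height
\(a+b+1\) has a red subtree of height \(a+1\) or a blue one of height \(b+1\).
Say the root is red. If \(a=0\), we are done. Otherwise each of the two sides has
a blue subtree of height \(b+1\) or a red one of height \(a\), which suffices.

\begin{lemma}\label{lem:subtree}
Let \(Z\) be a finite set of binary words. For \(i\in\{0,1\}\), let \(G_i\) be a
graph on \(Z\) in which each edge joins a word \(u\) to a word beginning with
\(ui\). Suppose that the clique numbers of \(G_0\) and \(G_1\) sum to at most
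\(\omega\), and that \(\operatorname{rk}Z\ge D^\omega\), where \(D\ge1\). Then
\(Z\) contains a subtree of height \(D\) that is independent in both graphs.
\end{lemma}

\begin{proof}
We use induction on \(\omega\); the statement is vacuous for \(\omega\le1\). Put
\(K=D^{\omega-1}\), and let \(N_i(u)\) be the set of \(G_i\)-neighbors of \(u\)
that begin with \(ui\). If some \(N_i(u)\) has rank at least \(K\), apply the
induction hypothesis to it.

Otherwise, we show by induction on \(l\) that every \(Y\subseteq Z\) of rank at
least \(lK\) contains an independent subtree of height \(l\). Let \(u\) be the
root of a subtree of height \(lK\) in \(Y\). By \eqref{eq:rank}, the words of
\(Y\setminus N_i(u)\) beginning with \(ui\) form a set of rank at least
\((lK-1)-(K-1)=(l-1)K\). Choose an independent subtree of height \(l-1\) in each
of these two sets, and add \(u\).
\end{proof}

\subsection{Stepping-up \texorpdfstring{\(4\)-graphs}{4-graphs}}

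\begin{proof}[Proof of Theorem~\ref{thm:barrier}]
Let \(P\subseteq[N]^3\) be the set of triples \((d_1,d_2,d_3)\) arising from
edges of \(H\). Put
\[
  D=\lfloor(\log N)^{1/(2s^2)}\rfloor,\qquad m=2^D,\qquad R=D^{2s},\qquad
  \sigma_0=2^{-R},\qquad\sigma_i=\sigma_{i-1}^{7R}.
\]
For large \(N\) we have \(\sigma_{s-2}N\ge m\) and \(m^{1-s}\ge2s\sigma_0\).
Suppose for a contradiction that \(\alpha_s(H)<m\).

\medskip
\textbf{Step 1: Sparse pairs of sets.}\;
Call \(Y\subseteq[N]\) \emph{full} if all its increasing triples lie in \(P\).
Write \(\mathbf 1_e\) for the \(e\)th unit vector. The set
\(\{\mathbf0\}\cup\{\mathbf1_e:e\in Y\}\) is increasing, and \(Y\) is its set of
\(\delta\)-values. Hence every \(m\)-subset of \([N]\) contains a full
\((s-1)\)-set, and no \(s\)-set is full. By the same argument with complementary
vectors, no \(s\)-set has all its decreasing triples in \(P\).

Let \(\{e_1<\dots<e_{s-2}<a\}\) be full. Then
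\begin{equation}\label{eq:nocommon}
  \text{there is no \(b<a\) with \((e_i,a,b)\in P\) for all \(i\in[s-2]\),}
\end{equation}
since otherwise the points
\(\mathbf0,\mathbf1_{e_1},\dots,\mathbf1_{e_{s-2}},\mathbf1_a,\mathbf1_a+\mathbf1_b\)
would span a \(K_{s+1}^{(4)}\).

Say that \(X\subseteq[N]\) is \emph{\((i,\tau)\)-splittable} if, for at least
\(\tau|X|\) elements \(a\in X\), there are sets \(X^0,X^1\subseteq X\cap[a-1]\),
each of size at least \(\tau|X|\), such that
\[
  |\{(e,b)\in X^0\times X^1:(e,a,b)\in P\}|\le\sigma_i|X|^2.
\]
We claim that every \(X\) with \(|X|\ge m\) is \((i,\sigma_{i-1})\)-splittable
for some \(i\in[s-2]\). This is a greedy embedding argument in the manner of
Erd\H{o}s and Hajnal~\cite{EH89}.

By double counting, \(X\) contains at least
\((|X|/m)^{s-1}\ge2s\sigma_0|X|^{s-1}\) full sets \(\{e_1<\dots<e_{s-2}<a\}\).
For each of them, put
\[
  Y_0=X\cap[a-1],\qquad Y_i=\{b\in Y_{i-1}:(e_i,a,b)\in P\}.
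\]
At most \(\sigma_0|X|^{s-1}\) of the full sets have \(|Y_0|<\sigma_0|X|\). For
each of the others, \(Y_{s-2}=\emptyset\) by \eqref{eq:nocommon}, so there is an
\(i\in[s-2]\) with \(|Y_{i-1}|\ge\sigma_{i-1}|X|\) and \(|Y_i|<\sigma_i|X|\). Fix
an \(i\) that works for at least \(2\sigma_0|X|^{s-1}\) full sets. By averaging,
for at least \(\sigma_0|X|\) values of \(a\) we can fix the \(e_l\) with
\(l\ne i\) so that at least \(\sigma_0|X|\) values of \(e_i\) complete such a
set. Let \(X^0\) be the set of these values and let \(X^1=Y_{i-1}\), which does
not depend on \(e_i\). This proves the claim.

\medskip
\textbf{Step 2: Fixing the scale.}\;
We find \(i\in[s-2]\) and a nonempty \(U\subseteq[N]\) such that
\begin{equation}\label{eq:stable}
  \text{every \(X\subseteq U\) with \(|X|\ge\sigma_{i-1}^{3R}|U|\) is
  \((i,\sigma_{i-1}^2)\)-splittable.}
\end{equation}
If there are none, we obtain sets \([N]=U_{s-2}\supseteq\dots\supseteq U_0\) such
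that \(|U_{i-1}|\ge\sigma_{i-1}^{3R}|U_i|\) and \(U_{i-1}\) is not
\((i,\sigma_{i-1}^2)\)-splittable. Then
\(|U_0|\ge(\sigma_0\cdots\sigma_{l-1})^{3R}|U_l|\ge\sigma_l|U_l|\) for all \(l\).
In particular \(|U_0|\ge m\), so \(U_0\) is \((i,\sigma_{i-1})\)-splittable for
some \(i\). The same witnesses show that \(U_{i-1}\) is
\((i,\sigma_{i-1}^2)\)-splittable, a contradiction.

Fix \(i\) and \(U\) as in \eqref{eq:stable}, and write \(\sigma=\sigma_{i-1}\).

\medskip
\textbf{Step 3: A random tree of coordinates.}\;
For binary words \(u\) of length at most \(R\), we define sets \(X_u\) with
\(|X_u|\ge\sigma^{3|u|}|U|\), starting from \(X_\emptyset=U\). Given \(X_u\) with
\(|u|<R\), choose \(a_u\) uniformly at random, using fresh randomness, among the
elements witnessing that \(X_u\) is \((i,\sigma^2)\)-splittable. Let
\(X^0,X^1\) be corresponding sets. By pigeonhole, choose \(X_{u0}\subseteq X^0\)
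and \(X_{u1}\subseteq X^1\), each of relative size at least
\(2^{-R}\ge\sigma\), such that for every proper prefix \(v\) of \(u\):
\begin{itemize}
\item \((e,a_u,a_v)\in P\) for all \(e\in X_{u0}\) or for none;
\item \((a_v,a_u,e)\in P\) for all \(e\in X_{u1}\) or for none.
\end{itemize}
These sets are chosen by a fixed rule from \(a_u\) and the data at the prefixes
of \(u\).

Let \(Z\) be the set of words of length less than \(R\). Take \(u,v,w\in Z\),
where \(v\) begins with \(u0\) and \(w\) begins with \(u1\). Conditional on the
choices at all prefixes of \(u\), including \(u\), the elements
\(a_v\in X_{u0}\) and \(a_w\in X_{u1}\) are independent. Each takes any given
value with probability at most \(1/(\sigma^{3R}|U|)\). Hence
\[
  \Pr\bigl((a_v,a_u,a_w)\in P\bigr)\le\sigma_i\sigma^{-6R}=\sigma^R<8^{-R}.
\]
There are fewer than \(8^R\) such triples, so we may fix an outcome with
\begin{equation}\label{eq:nopeak}
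  (a_v,a_u,a_w)\notin P\quad\text{for all of them.}
\end{equation}

\medskip
\textbf{Step 4: Removing the monotone edges.}\;
Define two graphs on \(Z\). Join \(v\) to \(u\) in \(G_0\) if \(u\) begins with
\(v0\) and \((e,a_u,a_v)\in P\) for \(e\in X_{u0}\). Join \(v\) to \(u\) in
\(G_1\) if \(u\) begins with \(v1\) and \((a_v,a_u,e)\in P\) for
\(e\in X_{u1}\). Suppose that \(G_0\) has a clique of size \(s-1\), with longest
word \(u\). Its values \(a_v\), together with any element of \(X_{u0}\), form a
full \(s\)-set, which is impossible. Similarly, \(G_1\) has no clique of size
\(s-1\). Since \(\operatorname{rk}Z=R=D^{2s}\), Lemma~\ref{lem:subtree} gives a
subtree \(Z'\) of height \(D\) that is independent in both graphs.

A branch of \(Z'\) is obtained by starting at the root and choosing a direction,
\(0\) or \(1\), at each of the \(D\) words encountered. Assign to it the vector
whose coordinate \(a_u\) is the direction chosen at \(u\), for each such word
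\(u\), and whose other coordinates are \(0\). The values \(a_u\) decrease along
branches. So two branches that separate at \(u\) give vectors with
\(\delta\)-value \(a_u\), and the one with direction \(0\) is smaller. We obtain
a set \(A\) of \(2^D\) vertices.

No edge inside \(A\) is monotone, as \(Z'\) is independent in \(G_0\) and
\(G_1\). No edge has \(d_1<d_2>d_3\), by \eqref{eq:nopeak}. Thus every edge has
\(d_1>d_2<d_3\). Among five points, the first four and the last four cannot both
have this pattern. Hence \(A\) is \(K_5^{(4)}\)-free, and
\(\alpha_s(H)\ge2^D=m\), a contradiction.
\end{proof}

\section{Concluding remarks}\label{sec:conclusion}

Theorem~\ref{thm:main} answers Problem~\ref{pbm:DM} up to
\(O((\log\log(s-k+4))^2)\) iterations. A power of \(\log\log s\) must be lost by
any construction of our type. In our \(k\)-graph on \(V_h\), whether \(A\) is an
edge depends only on the relative order of the consecutive \(\delta\)-values in
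each of the sets \(A,\delta(A),\delta(\delta(A)),\dots\). There are at most
\(k^{k^2}\) such patterns, and hence at most \((k+1)2^{k^{k^2}}\) rules of this
kind with \(h\le k\). For a fixed rule, the clique number is nondecreasing in
\(M\), so the rule serves at most one value of \(s\) as \(M\to\infty\). Such
rules therefore cannot achieve a loss of \(O((\log\log s)^a)\) for all \(s\) if
\(a<1/2\).

We do not know whether the function itself behaves in this way, and the following
remains open.

\begin{problem}
Is there a \(k\) such that \(f^{(k)}_{s,s+1}(n)=O_s(\log\log n)\) for every
\(s\ge k\)?
\end{problem}

Theorem~\ref{thm:barrier} concerns only stepping-up \(4\)-graphs, so it does not
disprove Conjecture~\ref{conj:MS}. It shows that a proof of the conjecture needs
a different kind of construction. Conversely, extending the theorem to all
\(K_6^{(4)}\)-free \(4\)-graphs would refute the conjecture for every \(k\ge4\),
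by the Erd\H{o}s--Rado reduction used in Section~\ref{sec:lower}.

\begin{thebibliography}{99}

\bibitem{CFS14} D.~Conlon, J.~Fox and B.~Sudakov, Short proofs of some extremal
results, \emph{Combin. Probab. Comput.} 23 (2014), 8--28.

\bibitem{CFS15} D.~Conlon, J.~Fox and B.~Sudakov, Recent developments in graph
Ramsey theory, in \emph{Surveys in Combinatorics 2015}, Cambridge Univ. Press,
2015, 49--118.

\bibitem{DHLW-R} L.~Du, X.~Hu, R.~Liu and G.~Wang, A double-exponential lower
bound for \(r_4(5,n)\), arXiv:2604.23986.

\bibitem{DHLW-S} L.~Du, X.~Hu, R.~Liu and G.~Wang, A step towards the
Erd\H{o}s--Rogers problem, arXiv:2603.12610.

\bibitem{DGHY} Q.~Dubroff, A.~Gir\~ao, E.~Hurley and C.~Yap, Tower gaps in
multicolour Ramsey numbers, arXiv:2202.14032.

\bibitem{DM} A.~Dudek and D.~Mubayi, On generalized Ramsey numbers for
\(3\)-uniform hypergraphs, \emph{J. Graph Theory} 76 (2014), 217--223.

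\bibitem{EH72} P.~Erd\H{o}s and A.~Hajnal, On Ramsey like theorems. Problems and
results, in \emph{Combinatorics (Oxford, 1972)}, Inst. Math. Appl., 1972,
123--140.

\bibitem{EH89} P.~Erd\H{o}s and A.~Hajnal, Ramsey-type theorems, \emph{Discrete
Appl. Math.} 25 (1989), 37--52.

\bibitem{ERado} P.~Erd\H{o}s and R.~Rado, Combinatorial theorems on
classifications of subsets of a given set, \emph{Proc. London Math. Soc.} (3) 2
(1952), 417--439.

\bibitem{ER} P.~Erd\H{o}s and C.~A.~Rogers, The construction of certain graphs,
\emph{Canad. J. Math.} 14 (1962), 702--707.

\bibitem{FHLL} C.~Fan, X.~Hu, Q.~Lin and X.~Lu, New bounds of two hypergraph
Ramsey problems, arXiv:2410.22019.

\bibitem{FH} J.~Fox and X.~He, Independent sets in hypergraphs with a forbidden
link, \emph{Proc. London Math. Soc.} 123 (2021), 384--409.

\bibitem{GRS} R.~L.~Graham, B.~L.~Rothschild and J.~H.~Spencer, \emph{Ramsey
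Theory}, 2nd ed., Wiley, 1990.

\bibitem{Hodges} W.~Hodges, Encoding orders and trees in binary relations,
\emph{Mathematika} 28 (1981), 67--71.

\bibitem{LN} Q.~Lin and L.~Niu, Hypergraph Erd\H{o}s--Rogers functions with
consecutive clique sizes, arXiv:2607.10111.

\bibitem{MSV} R.~Morris, J.~Sahasrabudhe and J.~Verstra\"ete, On the
Erd\H{o}s--Rogers function, arXiv:2607.16118.

\bibitem{MS} D.~Mubayi and A.~Suk, Constructions in Ramsey theory, \emph{J.
London Math. Soc.} 97 (2018), 247--257.

\end{thebibliography}

\end{document}
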